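\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{Synchronization threshold in weighted scale free networks\\ with degree-degree correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to constant factors, the eigenratio of large sparse networks with prescribed degree-degree correlation and degree-ordered asymmetric coupling. We prove that there is a critical asymmetry, given by an explicit formula in terms of the correlations. The eigenratio is bounded below it, is of order $(\ln\ln N)^2$ at it, and grows as an explicit power of $\ln N$ above it. These orders are the same whether the hubs drive the low-degree nodes or are driven by them. In both cases a disassortative wiring can outperform an assortative one by an unbounded factor.
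\end{abstract}

The collective behavior of many interacting units depends on the network that links them. Natural and engineered networks are often sparse and scale free: the fraction $P(k)$ of nodes with $k$ links decays as $k^{-\gamma}$, so that a few hubs coexist with many poorly connected nodes. A basic question is whether oscillators placed on such a network can synchronize, and whether they still can as the network grows.

We consider $N$ identical systems obeying
\begin{equation}
\dot{\mathbf x}_i=\mathbf f(\mathbf x_i)-\sigma\sum_{j=1}^N\cL_{ij}\,\mathbf h(\mathbf x_j),\qquad i=1,\dots,N,
\end{equation}
where $\cL$ has zero row sums. Let its eigenvalues be ordered by their real parts, $0=\lambda_1^r\le\lambda_2^r\le\dots\le\lambda_N^r$. The Master Stability Function \cite{PC} reduces the linear stability of the synchronous state to the requirement that all $\sigma\lambda_j$, $j\ge2$, lie in a region $\mathcal S$ determined by $\mathbf f$ and $\mathbf h$. Networks are therefore compared through the eigenratio $R=\lambda_N^r/\lambda_2^r$ and the largest imaginary part $M$ of the spectrum.

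Degree heterogeneity was found to increase $R$ in unweighted networks \cite{NMLH}, and this effect was removed in \cite{MZK} by normalizing the input of each node. A further improvement was reported in \cite{HCAB}, where an ordering of the nodes makes the coupling asymmetric. With the nodes labelled by nondecreasing degree, this coupling is
\begin{equation}\label{L}
\cL_{ij}=\delta_{ij}-\frac{\mathcal A_{ij}Q_{ij}}{\sum_l\mathcal A_{il}Q_{il}},\qquad
Q_{ij}=\begin{cases}(1-q)/2,&i<j,\\ (1+q)/2,&i>j,\end{cases}
\end{equation}
where $\mathcal A$ is the adjacency matrix and $-1<q<1$. For $q<0$ the high-degree nodes dominate.

The degrees of linked nodes may also be correlated, positively (assortative mixing) or negatively (disassortative mixing) \cite{Newman}. The joint effect of correlation and asymmetry in (\ref{L}) was studied numerically by Sorrentino, di Bernardo, Huerta Cu\'ellar and Boccaletti \cite{source}. For $N=1000$ they found that $R$ increases with $q$, that assortative mixing helps when the hubs dominate, and that disassortative mixing helps otherwise. Related numerical results appear in \cite{CHMB}, and it was observed in \cite{Wang} that strong coupling gradients may break a network into separately driven parts.

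To our knowledge, the large-$N$ behavior of $R$ for (\ref{L}) has not been established. The closest rigorous results concern other models. On a tree, a walk biased toward the root becomes recurrent when the bias exceeds the branching number \cite{Lyons}; random biases are treated in \cite{LP}. For reversible weights on bounded-degree $d$-regular expanders, the spectral gap survives if adjacent weights have ratio close to one, and can be destroyed if the ratio reaches $2d$ \cite{OSS}. The second eigenvalue of the unbiased walk on sparse random digraphs is bounded in \cite{Coste}. The walk generated by (\ref{L}) is in general not reversible, its stationary law is unknown, and its weights are tied to the wiring.

Here we determine the order of $R$ for every $q$ and every correlation pattern in the following version of the correlated configuration model \cite{DMS}.

\begin{enumerate}
\item Fix a set $\mathcal D$ of degrees, possibly infinite, with least element $k_{\min}\ge3$. Take degrees $k_1\le\dots\le k_N$ in $\mathcal D$ such that the fraction equal to each $k\in\mathcal D$ tends to $P(k)>0$ and $W=\sum_ik_i=O(N)$. Give node $i$ a total of $k_i$ stubs (half-links).
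\item Fix a partition of $\mathcal D$ into finitely many classes. Prescribe the number $J_{ab}$ of links between classes $a$ and $b$, consistently with the degrees. Each $J_{ab}$ is either always zero or at least a constant times $N$, and the nonzero ones connect all the classes.
\item Pair the stubs uniformly at random subject to these numbers.
\end{enumerate}
This covers power laws with $\gamma>2$ and no cutoff. Multiple links are kept, and a loop adds $2$ to $\mathcal A_{ii}$, with $Q_{ii}=1/2$.

Join two degrees $d,d'\in\mathcal D$, possibly equal, when their classes have $J_{ab}>0$, and call the resulting graph $\mathcal M$. Put $w(d,d')=1$ if $d'\le d$ and $w(d,d')=-1$ otherwise. For a closed walk $\mathcal C=(d_0,d_1,\dots,d_\ell=d_0)$ in $\mathcal M$, let $w(\mathcal C)=\sum_i w(d_{i-1},d_i)$. Define
\begin{equation}\label{rhoc}
\rho=\frac{1+|q|}{1-|q|},\qquad
\rho_c=\inf_{w(\mathcal C)>0}\Big[\prod_{i=1}^{\ell}(d_i-1)\Big]^{1/w(\mathcal C)},\qquad
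q_c=\frac{\rho_c-1}{\rho_c+1},
\end{equation}
with $\rho_c=\infty$ and $q_c=1$ if there is no such walk.

\begin{theorem}
Fix $q\in(-1,1)$ and let
\[
\Lambda_N=\begin{cases}1,&|q|<q_c,\\ (\ln\ln N)^2,&|q|=q_c,\\ (\ln N)^{\kappa},&|q|>q_c,\end{cases}
\qquad\qquad \kappa=\frac{\ln\rho}{\ln\rho_c}-1 .
\]
There are constants $c,C>0$ such that, with probability tending to one, both $R$ and $1/\lambda_2^r$ lie between $c\Lambda_N$ and $C\Lambda_N$.
\end{theorem}

We describe the consequences first. If $\mathcal S$ lies in a strip $0<\alpha_1\le\operatorname{Re}\alpha\le\alpha_2$, stability requires $R\le\alpha_2/\alpha_1$. For $|q|\ge q_c$, no value of $\sigma$ then stabilizes a large network. If $\mathcal S$ is a half-plane $\operatorname{Re}\alpha>\alpha_1>0$, the coupling needed is of order $\Lambda_N$.

Since $w(\mathcal C)\le\ell$, one always has $\rho_c\ge k_{\min}-1$. Equality holds if $\mathcal M$ has a loop at $k_{\min}$. Thus, whenever the lowest-degree nodes may link to each other,
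\[
q_c=1-2/k_{\min},
\]
whatever $\gamma$ and the assortativity coefficient. In large networks of this kind, strongly hub-dominated coupling is worse than symmetric coupling by an unbounded factor.

Correlations can raise the threshold. Take two classes, with degrees $\le K$ and $>K$, where $K+1\in\mathcal D$ and the first class holds a limiting fraction less than $1/2$ of the stubs. Every assortative choice of $J_{11}$ gives $\rho_c=k_{\min}-1$. The most disassortative choice, $J_{11}=0$, gives $\rho_c=K$. Indeed, the two steps around a visit to the first class cancel in $w(\mathcal C)$, so $w(\mathcal C)$ is at most the number of visits to the second class, and the loop at $K+1$ is optimal.

Hence, \emph{for every $|q|\ge1-2/k_{\min}$, of either sign, the disassortative wiring beats every assortative one in this family by a factor that diverges with $N$}. For $q<0$ this is opposite to the trend found at $N=1000$ in \cite{source}. For example, $\gamma=3$ and $k_{\min}=5$ allow $K=8$, which raises $q_c$ from $3/5$ to $7/9$. At $q=-0.8$ the exponent $\kappa$ drops from $\ln9/\ln4-1\approx0.58$ to $\ln9/\ln8-1\approx0.06$.

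The transition is not caused by the ordering of nodes of equal degree. If their links are given $Q_{ij}=1/2$, the theorem and its proof hold with $w(d,d)=0$.

The theorem also holds for simple networks when $\sum_ik_i^2=O(N)$. Given which stubs serve each pair of classes, the network is a union of independent ordinary and bipartite configuration models. Each has order $N$ links and squared degrees summing to $O(N)$, so it is simple with probability bounded away from zero \cite{Janson}. We may therefore condition on simplicity.

\medskip
We now turn to the proof. The slow modes live on rare trees of about $\ln N$ nodes, as in a Lifshitz tail. The main task is to show that nothing slower exists.

Below, $c$ and $C$ are positive constants independent of $N$, and ``whp'' means with probability tending to one. We take $q\le0$. For $q>0$ one reverses the ordering and uses $w(d',d)$ in place of $w(d,d')$. This runs closed walks backwards and leaves $\rho_c$ unchanged.

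The matrix $\cP=I-\cL$ defines a random walk. If $\cP_0$ is its value at $q=0$, then $\rho^{-1}\cP_0\le\cP\le\rho\cP_0$ entrywise. For a link $xy$, put
\[
t(x,y)=Q_{yx}/Q_{xy}\le\rho^{w(k_x,k_y)} .
\]
For a node set $U$, let $\vol(U)$ be its number of stubs and $e(U)$ its number of internal links. A \emph{boundary stub} of $U$ is a stub of $U$ paired outside $U$. Let $\tau(U)$ be the largest mean time the walk takes to leave $U$. If $G\ge0$, $\cL u\le G$ on $U$, and $u\le s$ at the outer neighbors of $U$, optional stopping gives
\begin{equation}\label{MP}
\max_Uu\le s+\tau(U)\max_UG .
\end{equation}

We first restate (\ref{rhoc}) locally, using the standard duality between minimum cycle ratios and shortest-path potentials.

\begin{lemma}\label{pot}
If $\rho_c<\infty$, the infimum in (\ref{rhoc}) is attained. For finite $\rho_*\in(1,\rho_c]$ and $\alpha=\ln\rho/\ln\rho_*$, there is $\chi:\mathcal D\to[c,1]$ such that every link $xy$ satisfies
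\begin{equation}\label{chi}
t(x,y)\,\chi(k_x)\le(k_y-1)^{\alpha}\chi(k_y).
\end{equation}
\end{lemma}

\begin{proof}
Closed walks split into cycles with distinct vertices, so it suffices to minimize over these. A cycle of value at most $2\rho_c$ satisfies $\sum_i\ln[(d_i-1)/2\rho_c]\le0$. As the $d_i$ are distinct, there are only finitely many such cycles.

Give the step $d\to d'$ the cost $\ln(d'-1)-w(d,d')\ln\rho_*$. Every closed walk has nonnegative cost. Let $\psi(d)\le0$ be the infimum of the costs of walks from $d$, including the empty walk. Only self-avoiding walks matter, and only steps into the finitely many degrees below $\rho_*+1$ can have negative cost. So $\psi$ is bounded. Since $\psi(d)\le\mathrm{cost}(d\to d')+\psi(d')$, we may take $\chi=e^{\alpha\psi}$.
\end{proof}

This bounds the lifetime of a trap in terms of its size.

\begin{lemma}\label{exit}
Let $U$ be connected, with at most one cycle and volume $v$. Then $\tau(U)\le Cv^\kappa$ if $\rho>\rho_c$, and $\tau(U)\le C(\ln v)^2$ if $\rho=\rho_c$.
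\end{lemma}

\begin{proof}
Attach a separate leaf to each boundary stub. Call the cycle of $U$ its core; if $U$ is a tree, take any one node. Orient the remaining links away from the core. Let $n_y\in[1,v]$ count the leaves descending from a non-core vertex $y$, with $n_y=1$ for a leaf.

We will choose numbers $a_y\ge0$, at least $1$ for children of core nodes, such that each non-core $y\in U$, with its $j=k_y-1\ge2$ children $z$, satisfies
\begin{equation}\label{split}
\sum_za_z\ge j^{1+\kappa}a_y+cj .
\end{equation}
Set $\phi=0$ on the core and $\phi(z)=\phi(y)+a_z\chi(k_y)/Q_{yz}$ for a child $z$ of $y$, with $\chi$ taken for $\rho_*=\rho_c$. By (\ref{chi}) and (\ref{split}), $\cP\phi-\phi\ge c$ off the core. The same holds on the core, where a node $y$ has at least $k_y-2$ children. Hence $\tau(U)\le C\max\phi$, and it suffices to bound the sum of the $a_z$ along a path from the core.

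Suppose $\kappa>0$. Let $\Phi(s)=2s^\kappa-1$ and define $\zeta<1/2$ by $(2\zeta)^{-\kappa}=2$. Put $a_z=0$ if the parent $y$ is not in the core and $n_z>(1-\zeta)n_y$. Put $a_z=\Phi(v/n_z)$ otherwise. Write $s=v/n_y$, so that $a_y\le\Phi(s)$. If no child of $y$ gets the value zero, convexity gives $\sum_za_z\ge j\Phi(js)$. If one does, the other $j-1$ children share fewer than $\zeta n_y$ leaves, and
\[
\sum_za_z\ge\tfrac j2\,\Phi(js/2\zeta)\ge j\Phi(js).
\]
Since $j\Phi(js)=j^{1+\kappa}\Phi(s)+j^{1+\kappa}-j$, (\ref{split}) holds. Along a path, $n_z$ drops by a factor at least $1/(1-\zeta)$ between successive nonzero terms. Their sum is therefore $O(v^\kappa)$.

Suppose $\kappa=0$. Children of core nodes get $a_z=1$. Otherwise put $a_z=(a_y-1)_+$ if $n_z>n_y/2$, and $a_z=a_y+2$ if not. Then $\sum_za_z\ge ja_y+2j-3$, which gives (\ref{split}). A path has at most $\log_2v$ increasing steps. It thus has $O(\ln v)$ nonzero terms, each of size $O(\ln v)$.
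\end{proof}

Next we collect the properties of the random wiring. Let $W_a$ be the number of stubs in class $a$, and put $W_{ab}=J_{ab}$ for $a\ne b$ and $W_{aa}=2J_{aa}$. After some pairs have been revealed, two free stubs of classes $a,b$ are paired with probability
\begin{equation}\label{pair}
\frac{W'_{ab}}{W'_a(W'_b-\delta_{ab})},
\end{equation}
where primes denote the remaining numbers. If $J_{ab}>0$, this is of order $1/N$ as long as a small enough fraction of the pairs has been revealed.

\begin{lemma}\label{sparse}
For $0<\eta\le1/12$ and sufficiently small $\delta>0$, whp
\begin{equation}\label{S}
e(U)\le|U|+\eta\vol(U)\qquad\text{whenever }\vol(U)\le\delta W .
\end{equation}
Moreover, whp every $U$ with $\vol(U)\le W/2$ has at least $c\vol(U)$ boundary stubs.
\end{lemma}

\begin{proof}
We use first moments. Count the pairs $(U,E)$ in which $U$ has $s$ nodes and volume $v\le\delta W$, and $E$ is a set of $s+j$ links inside $U$. There are at most $2^vv^{s+j}$ ways to choose and pair the stubs of $E$. By (\ref{pair}) and $(ev/s)^s\le e^v$, the expected count is at most
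\begin{equation}\label{count}
\binom Ns2^v(Cv/N)^{s+j}\le C_1^v(Cv/N)^j .
\end{equation}
Take $j=\lfloor\eta v\rfloor+1$ and sum over $s\le v\le\delta W$. For small $\delta$ the sum tends to zero by dominated convergence, which proves (\ref{S}). Since $|U|\le\vol(U)/3$, these sets have at least $\vol(U)/6$ boundary stubs.

It remains to exclude a set $U$ with $\delta W\le\vol(U)\le W/2$ and at most $\varepsilon N$ boundary stubs, for some small $\varepsilon$. The profile $\xi=(\xi_a)$ of a stub set lists the fraction of each class that it contains. Put $\mathcal H(\xi)=\sum_aW_aH(\xi_a)$, where $H$ is the binary entropy.

If every $\xi_a$ for $U$ were close to $0$ or $1$, both kinds of class would occur. Two classes of different kinds would then have $J_{ab}>0$ and contribute order $N$ boundary stubs. So we may assume $\mathcal H(\xi)\ge c_1N$, with $c_1$ independent of $\varepsilon$.

If the stubs are partitioned into groups of size at least $j$, at most $e^{\mathcal H(\xi)/j}$ unions of groups have profile $\xi$. To see this, choose such a union uniformly. Its entropy is at most the sum of the entropies of the group indicators. That is at most $1/j$ times the corresponding sum over stubs, which is at most $\mathcal H(\xi)/j$ by concavity.

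There are thus at most $e^{\mathcal H(\xi)/3}$ choices of $U$, and $e^{O(N\varepsilon\ln(1/\varepsilon))}$ choices of its boundary stubs. The remaining stubs of $U$ have profile $\xi'=\xi+O(\varepsilon)$ and must form a union of links. The ensemble is invariant under permutations of the stubs in each class, so this has probability at most $N^{O(1)}e^{\mathcal H(\xi')/2-\mathcal H(\xi')}$. Summing over the $N^{O(1)}$ profiles gives at most $N^{O(1)}e^{-c_1N/6+O(N\varepsilon\ln(1/\varepsilon))}$, which tends to zero for small $\varepsilon$.
\end{proof}

We also need most directions in the network to offer an easy escape. Start a non-backtracking walk $x_0,x_1,\dots$ along a given stub of $x_0$. It leaves each later node by a uniformly chosen stub other than the one by which it arrived. For constants $B\ge1$ and $L$, put
\begin{equation}\label{Z}
Z=\sum_{n=0}^{L-1}\ \prod_{i=1}^n\frac{t(x_{i-1},x_i)}{k_{x_i}-1}.
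\end{equation}
Call the stub \emph{good} if, in the given network, $Z\le B$ with probability at least $1/2$. Call a connected set of volume $v\le\delta W$ \emph{bad} if at least $v/12$ of its boundary stubs are not good.

\begin{lemma}\label{bad}
There is $B$ such that the following holds for every $L$ and all sufficiently small $\delta$. If $\rho<\rho_c$, every stub is good. If $\rho\ge\rho_c$, then whp every bad set has volume at most $2\ln N$ and at most one cycle, and
\[
\sum_{U\ \mathrm{bad}}e^{\vol(U)/2}\le N\ln\ln\ln N .
\]
\end{lemma}

\begin{proof}
If $\rho<\rho_c$, use (\ref{chi}) with $\rho_*>\rho$, so that $\alpha<1$. The $n$th term of (\ref{Z}) is at most $C2^{-(1-\alpha)n}$, and the first claim follows.

For the second claim, fix $\theta>0$. Consider an ideal walk in which the partner of a stub of class $a$ is drawn afresh at each step: first a class $b$ with probability $W_{ab}/W_a$, then a uniform stub of that class. The classes visited form a finite irreducible reversible Markov chain whose nonzero transition probabilities are bounded below. Given the classes, the nodes $x_1,x_2,\dots$ are independent.

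In the stationary state $(x_{i-1},x_i)$ has a symmetric law, so the antisymmetric quantity $\ln t(x_{i-1},x_i)$ has mean zero. Solving the Poisson equation of the class chain writes its partial sums as a martingale with bounded increments plus a bounded term, uniformly in $N$ and in the starting stub. Azuma's inequality, summed over $n$, gives a constant $B$ such that
\[
\prod_{i=1}^nt(x_{i-1},x_i)\le\tfrac B4\,2^{n/2}\quad\text{for all }n
\]
with probability at least $1-\theta/2$. On this event $Z\le B$, whatever $L$ is.

Now fix $U$ of volume $v\le\delta W$ and condition on the presence of a set $E$ of links inside it. From each free stub of $U$ in turn, run a walk of $L$ steps, revealing pairs as needed. Abort the walk if it arrives in $U$ or tries to leave a node by a revealed stub. Say that it fails if it is aborted or has $Z>B$.

Only $O(Lv)$ stubs are ever revealed. Also, each arrival or departure stub of the ideal walk is uniform in its class, given the history up to the previous departure. By (\ref{pair}), each walk can therefore be coupled to the ideal one, without being aborted, except with probability $O(L^2\delta)$. For small $\delta$ it fails with conditional probability at most $\theta$.

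An aborted walk uses up at most one further stub of $U$. If independent walks are run from all stubs of $U$ outside $E$, the number with $Z>B$ is thus stochastically at most twice a binomial variable $\mathrm{Bin}(v,\theta)$. If $U$ is bad, that number is at least $v/24$ with conditional probability at least $1/2$. Hence
\[
\Pr(U\text{ is bad}\mid E)\le2\Pr(\mathrm{Bin}(v,\theta)\ge v/48)\le2^{v+1}\theta^{v/48}.
\]
A connected set contains $|U|-1$ links, and contains $|U|+1$ links if it has more than one cycle. Apply (\ref{count}) with $j=-1$ and $j=1$, and choose $\theta$ small in terms of the constants there. The expected number of bad sets of volume $v$ is then at most $Ne^{-v}$. The expected number with more than one cycle is at most $e^{-v}/N$. Markov's inequality finishes the proof.
\end{proof}

The next steps are deterministic. Put $Q_-=(1-|q|)/2$ and fix the constants in the following order. Take $B$ from Lemma \ref{bad}, and then an integer $p_0\ge4$ with $3/(p_0-1)<Q_-^2/(1280B)$. Set $L=125\cdot2^{32p_0}$ and $\eta=2^{-32p_0}/500$, and take $\delta\le1/2$ sufficiently small. Assume the conclusions of Lemmas \ref{sparse} and \ref{bad}. In particular, the network is connected.

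Call a connected set \emph{exceptional} if it is bad or has volume at most $2000$. Any other connected set of volume $v\le\delta W$ has at least $v/12$ good boundary stubs. A set of bounded volume has bounded $\tau$, so Lemmas \ref{exit} and \ref{bad} give
\begin{equation}\label{taustar}
\tau_*:=\max_{U\text{ exceptional}}\tau(U)\le C\Lambda_N .
\end{equation}
We set $\tau_*=1$ if there is no exceptional set. Put $\omega=1$ if $\rho<\rho_c$, and $\omega=\ln\ln\ln N$ otherwise. Norms $\|\cdot\|_p$ refer to the probability measure $\mu=\vol/W$. For $u\ge0$ we also use the weak norm $[u]_p=\sup_{s>0}s\,\mu\{u\ge s\}^{1/p}$.

The following lemma is the key step. It says that a nearly subharmonic function with small support must be concentrated on exceptional sets.

\begin{lemma}\label{key}
There is $\beta>0$ with the following property for $p_0\le p\le32p_0$. Let $u\ge0$ be nonzero, with $\mu\{u>0\}\le\delta$ and $\cL u\le G$, where $G\ge0$. Scale $u$ and $G$ so that $[u]_p^p=\mu\{u\ge1\}$. Then at least one of the following holds:
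\begin{enumerate}
\item[(i)] $[G]_p\ge\beta[u]_p$;
\item[(ii)] the exceptional components of $\{u>1-1/p\}$ on which $\max u\ge1$ have total measure at least $[u]_p^p/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose both fail. Put $V=\vol\{u\ge1\}$, so that $\vol\{u\ge s\}\le Vs^{-p}$ for all $s>0$. Let $S=\{u>1/2\}$, and let $S_0$ be the union of the non-exceptional components of $\{u>1-1/p\}$. Then
\begin{equation}\label{sizes}
\vol(S)\le2^pV,\qquad V/2\le\vol(S_0)\le4V,\qquad\sum_{x\in S}k_xG(x)\le2^p\beta V .
\end{equation}
The last bound follows by integrating $\min(2^pV,V\beta^ps^{-p})$ over $s$. The set $S_0$ has at most $V/500$ components and at least $V/24$ good boundary stubs.

Consider a component $T$ of $S\setminus S_0$ joined to $S_0$ by $b_T\ge1$ links. Call it \emph{pendant} if it is a tree and $b_T=1$. The quantity $e(T)+b_T-|T|$ is zero for pendant $T$ and at least $b_T/2$ otherwise. Applying (\ref{S}) to the union of $S_0$ and all these components gives
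\[
\sum_{T\text{ not pendant}}b_T\le2(\eta2^pV+V/500)\le V/125 .
\]
At most $V/125$ pendant trees have volume above $125\cdot2^p$. So at least $V/40$ good boundary stubs lead from some $x\in S_0$ to a node $y$ that is either outside $S$ or in a pendant tree $T$ of volume at most $L$. In the first case, $u(x)-u(y)\ge1/4$.

In the second case, attach a separate leaf to each boundary stub of $T$, one of these leaves being $x$. Until it leaves $T$, the walk $\cP$ is that of an electrical network. Along a path $x=x_0,x_1=y,x_2,\dots$, the link $x_nx_{n+1}$ has conductance $Q_{x_nx_{n+1}}/\prod_{i=1}^nt(x_{i-1},x_i)$.

We bound the effective conductance from $x$ to the other leaves by the method of random paths \cite{LPbook}. The non-backtracking walk from $x$ reaches one of those leaves within $L$ steps. Send through each link a flow equal to the probability that this walk uses it and has $Z\le B$. The flow has strength at least $1/2$. Its value on $x_nx_{n+1}$ is at most $\prod_{i=1}^n(k_{x_i}-1)^{-1}$, so its energy is at most $\mathbb E[Z;Z\le B]/Q_-\le B/Q_-$. By Thomson's principle, the effective conductance is at least $Q_-/4B$.

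This conductance equals $Q_{xy}(1-F)$, where $F$ is the probability that the walk $\cP$ started at $y$ leaves $T$ through $x$. Every other exit has $u\le1/2$. Optional stopping gives
\[
u(y)\le Fu(x)+(1-F)/2+\tau(T)\max_TG .
\]
Since $u(x)\ge3/4$ and $\tau(T)\le C$, we obtain
\[
u(x)-u(y)\ge\frac{Q_-}{16B}-C\sum_{z\in T}k_zG(z).
\]
The pendant trees are disjoint. Summing over the $V/40$ stubs and using (\ref{sizes}),
\begin{equation}\label{down}
\sum_{x\in S_0}\sum_y\mathcal A_{xy}Q_{xy}\,(u(x)-u(y))_+\ge\frac{Q_-^2V}{640B}-C2^p\beta V .
\end{equation}
On the other hand, $\cL u\le G$ implies $\sum_y\mathcal A_{xy}Q_{xy}(u(x)-u(y))\le k_xG(x)$. The left side of (\ref{down}) is therefore at most
\[
2^p\beta V+\sum_yk_y\,(u(y)-1+1/p)_+\le2^p\beta V+V\!\int_{1-1/p}^\infty\!s^{-p}ds\le2^p\beta V+\frac{3V}{p-1}.
\]
By the choice of $p_0$, this contradicts (\ref{down}) when $\beta$ is small.
\end{proof}

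\begin{lemma}\label{est}
Let $p_0\le p\le16p_0$, and let $\varphi$ be a real function with $\mu$-median $m$.
\begin{enumerate}
\item[(a)] If $\cL\varphi\le g$ with $g\ge0$, then $\|(\varphi-m)_+\|_p\le C\omega\|g\|_{4p}$.
\item[(b)] If $\varphi\ge0$ and $\cL\varphi\le\varepsilon\varphi$ with $0\le\varepsilon\le c/\tau_*$, for a small enough constant $c$, then $\|\varphi\|_p\le C\|\varphi\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m_\delta\ge m$ be the largest number with $\mu\{\varphi\ge m_\delta\}\ge\delta$, and put $u=(\varphi-m_\delta)_+$. Then $\mu\{u>0\}<\delta$ and $\cL u\le\mathbf 1_{u>0}\,\cL\varphi$. We use Lemma \ref{key} with exponent $p'=2p$, together with $\|u\|_p\le C[u]_{p'}$.

(a) Take $G=g$. Alternative (i) gives $[u]_{p'}\le C\|g\|_{4p}$. In alternative (ii), (\ref{MP}) shows that each component $U$ in question has $\tau(U)\max_Ug\ge1/p'$. These components are disjoint, so Cauchy--Schwarz gives
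\[
[u]_{p'}^{p'}\le C\sum_U\mu(U)\big(\tau(U)\max_Ug\big)^{p'}
\le C\Big(\frac1W\sum_U\vol(U)^2\tau(U)^{2p'}\Big)^{1/2}\|g\|_{2p'}^{p'} .
\]
The expression in the large parentheses is at most $C\omega$, by Lemmas \ref{exit} and \ref{bad}. In both cases, $\|u\|_p\le C\omega\|g\|_{4p}$.

It remains to bound $m_\delta-m$. Put $X=\{\varphi\ge m_\delta\}$ and $Y=\{\varphi\le m\}$. For $t>0$ we have
\[
\varphi\le e^{-t\cL}\varphi+\int_0^te^{-s\cL}g\,ds,\qquad
\varphi\le m_\delta+u-(m_\delta-m)\mathbf 1_Y .
\]
Substitute the second inequality on the right of the first, and integrate over $X$. Since $\|e^{-s\cL}\|_{1\to1}\le e^{\rho s}$,
\[
(m_\delta-m)\langle\mathbf 1_X,e^{-t\cL}\mathbf 1_Y\rangle_\mu\le e^{\rho t}(\|u\|_1+t\|g\|_1).
\]
Entrywise, $e^{-t\cL}\ge e^{-t}e^{-(t/\rho)(I-\cP_0)}$. The matrix $\cP_0$ is reversible for $\mu$, and has spectral gap at least $c$ by Lemma \ref{sparse} and Cheeger's inequality \cite{LPbook}. For a large constant $t$, the inner product is therefore at least $e^{-t}\delta/4$. This proves (a).

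(b) Take $G=\varepsilon(u+m_\delta)$. Suppose $[u]_{p'}>m_\delta$, and scale as in Lemma \ref{key}, so that $m_\delta<1$. Then $[G]_{p'}\le2\varepsilon[u]_{p'}$, which excludes (i). On an exceptional component with $\bar u=\max u\ge1$, (\ref{MP}) gives $\bar u\le1-1/p'+2\varepsilon\tau_*\bar u$. This is impossible when $2\varepsilon\tau_*<1/p'$, so (ii) is excluded too. Hence $[u]_{p'}\le m_\delta\le\|\varphi\|_1/\delta$, which proves (b).
\end{proof}

These estimates also control the unknown stationary law $\pi$ of $\cP$. Given $g\ge0$, solve $\cL\varphi=g-\pi(g)$. On the set $\{\varphi\ge m\}$, which has measure at least $1/2$, we have $\pi(g)\le g+\cP(\varphi-m)_+$. Integrating over this set and using Lemma \ref{est}(a),
\begin{equation}\label{pi}
\pi(g)\le C\omega\|g\|_{4p_0}.
\end{equation}

We can now bound $\lambda_2^r$ from below. Let $\cL f=\lambda f$, with $f\ne0$ and $\lambda\ne0$, and put $\varepsilon=\operatorname{Re}\lambda$. Then $\pi(f)=0$, and $|1-\lambda|\le1$ gives $|\lambda|^2\le2\varepsilon$. Moreover $\cP|f|\ge|1-\lambda||f|\ge(1-\varepsilon)|f|$, that is, $\cL|f|\le\varepsilon|f|$.

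Suppose $\varepsilon\le c/\tau_*$. Let $z$ be the complex number whose real and imaginary parts are medians of those of $f$. By (\ref{pi}), $|z|=|\pi(f-z)|\le C\omega\|f-z\|_{4p_0}$. Apply Lemma \ref{est}(b) to $|f|$, and Lemma \ref{est}(a) to $\pm\operatorname{Re}f$ and $\pm\operatorname{Im}f$ with $g=|\lambda f|$. This yields
\[
\|f\|_{16p_0}\le C\|f\|_1\le C\omega\|f-z\|_{4p_0}\le C\omega^2|\lambda|\,\|f\|_{16p_0}.
\]
Thus $|\lambda|\ge c\omega^{-2}$ and $\varepsilon\ge c\omega^{-4}$. Zero is a simple eigenvalue because the network is connected. With (\ref{taustar}), we conclude that whp
\begin{equation}\label{lower}
\lambda_2^r\ge c\min(\tau_*^{-1},\omega^{-4})\ge c/\Lambda_N .
\end{equation}

For the converse we may assume $\rho\ge\rho_c$, since $\lambda_2^r\le2$. Take an optimal closed walk $\mathcal C$ in (\ref{rhoc}), extend it periodically, and put $\nu=w(\mathcal C)/\ell$. A \emph{trap} of height $h$ is a rooted tree in the network with three properties:
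\begin{enumerate}
\item its generation $j$ consists of nodes of degree $d_j$, for $0\le j\le h$;
\item it contains all links of the generations $j<h$;
\item when $d_j=d_{j-1}$, the parent has the larger label.
\end{enumerate}
A link from a node $x$ of generation $j-1$ to its child $y$ then has $t(x,y)=\rho^{w(d_{j-1},d_j)}$. The generation sizes satisfy $n_j\asymp\rho_c^{\nu j}$ and $n_{j+1}\ge2n_j$.

To find traps, split the nodes of each degree on $\mathcal C$ into consecutive blocks $0,1,\dots,h$, in decreasing order of labels. Give block $j$ at least $c2^{j-h}N$ nodes. Starting from an untouched node of degree $d_0$ in block $0$, reveal links one at a time. Require each new node of generation $j$ to be untouched, of degree $d_j$, and in block $j$, and stop at the first failure. While at least half of each block is untouched, (\ref{pair}) shows that an attempt succeeds with conditional probability at least
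\[
\prod_{j=1}^h(c2^{j-h})^{n_j}\ge e^{-C_2n_h}.
\]

Choose the largest $h$ with $C_2n_h\le\frac14\ln N$. Then $n_h\asymp\ln N$, $h\asymp\ln\ln N$, and every block has at least $cN/\ln N$ nodes. Making $\lfloor N^{0.9}\rfloor$ attempts touches only $O(N^{0.9}\ln N)$ nodes. Whp they produce at least $\sqrt N$ disjoint traps.

Let $\cL_T$ be the restriction of $\cL$ to the generations $j<h$ of a trap. On a tree the walk is reversible, so $\cL_T$ has real eigenvalues; call the smallest $\varepsilon_T$. The reversible mass of generation $j$, and the total conductance from it to generation $j+1$, are both of order $\Gamma_j=(\rho_c/\rho)^{\nu j}$. For a test function equal to $\varphi_j$ on generation $j$, with $\varphi_h=0$, the Rayleigh quotient gives
\[
\varepsilon_T\le C\,\frac{\sum_{j<h}\Gamma_j(\varphi_j-\varphi_{j+1})^2}{\sum_{j<h}\Gamma_j\varphi_j^2}.
\]
If $\rho>\rho_c$, taking $\varphi_j=1$ for $j<h$ gives $\varepsilon_T\le C\Gamma_h\le Cn_h^{-\kappa}$. If $\rho=\rho_c$, taking $\varphi_j=h-j$ gives $\varepsilon_T\le Ch^{-2}$. In both cases $\varepsilon_T\le C/\Lambda_N$.

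Since $\cL$ need not be normal, a slow test function does not by itself give an eigenvalue. We use the trace instead. Keeping only the trajectories that stay inside a trap,
\[
\sqrt N\,e^{-t\varepsilon_T}\le\operatorname{tr}e^{-t\cL}\le1+Ne^{-t\lambda_2^r}.
\]
At $t=(\ln N)/4\varepsilon_T$ the left side equals $N^{1/4}\ge2$. Therefore $\lambda_2^r\le4\varepsilon_T\le C/\Lambda_N$.

Finally, $\lambda_N^r\le2$. Connectedness gives $\cL_{xx}\ge1/(\rho k_x)$, so $\lambda_N^r\ge N^{-1}\operatorname{tr}\cL\ge c$. Together with (\ref{lower}), this proves the theorem.\hfill$\square$

\medskip
In conclusion, the correlations determine the order of the eigenratio through the single number $\rho_c$. This number depends only on which degrees may be linked, and forbidding a type of link never lowers it. The direction of the asymmetry does not affect the order of $R$. Within these ensembles, any exchange of roles between assortative and disassortative mixing under $q\to-q$ is confined to bounded factors.

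The theorem does not determine those factors or the index $M$, and it does not cover growing networks or $\gamma\le2$ without a degree cutoff. It is compatible with the simulations of \cite{source}, since the traps have height only of order $\ln\ln N$. It does show that the advantage of strongly hub-dominated, assortative networks does not survive in the large-$N$ limit of these ensembles.

\end{document}
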